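\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\ \rule{1.3mm}{2mm}\medskip}

\begin{document}
\title{\sl Logarithmic Sobolev and Super-Poincar\'e Profiles\\ of Convolution Semigroups on Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a universal change of time, the logarithmic Sobolev profile of every symmetric convolution semigroup on a locally compact abelian group. It is the Legendre transform of $\log M$, where $M(\lambda)$ is the supremum of $|P|^2/|P+P|$ over the sets $P$ of frequencies on which the symbol is at most $\lambda$. The super-Poincar\'e profile lies between $M$ and its log-concave envelope. We deduce a necessary and sufficient condition for the hypercontractivity of these semigroups and of their subordinates, and the order of the logarithmic Sobolev constant of every symmetric random walk on a finite abelian group. The proof shows that Gaussian functions are extremal up to constants that depend neither on the group nor on the generator.
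\end{abstract}

\noindent{\bf Key words:} Super-Poincar\'e profile, Nash-type inequality, Logarithmic Sobolev inequality, L\'evy process, Subordination, Sumset, Flat torus.

\noindent{\bf AMS 2020:} 39B62, 47D07, 43A25, 60B15, 11H06.

\section{Introduction and main results}\label{intro}

Let $G$ be a second countable locally compact abelian group with Haar measure $dx$, of mass one if $G$ is compact. Let $\Gamma$ be the dual group, written additively, and $|P|$ the Plancherel measure of a set $P\subset\Gamma$. Let $(\mu_t)_{t>0}$ be a weakly continuous convolution semigroup of symmetric probability measures on $G$. Then $\widehat\mu_t=e^{-t\psi}$, where the {\it symbol} $\psi$ is continuous, even and non-negative, $\psi(0)=0$, and $\sqrt\psi$ is subadditive, see \cite{bf}. We write $T_tf=\mu_t*f=e^{-tA}f$ and
$$
\cE(f)=(Af,f)=\int_\Gamma\psi\,|\widehat f|^2\in[0,+\infty].
$$
This setting contains all symmetric L\'evy processes on $\R^n$ and on tori of finite or infinite dimension, and all symmetric random walks on countable abelian groups. It is stable under subordination.

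The {\it super-Poincar\'e profile} and the {\it logarithmic Sobolev profile} of $A$ are, for $r>0$,
\begin{align*}
\beta_p(r)&=\sup\big\{\|f\|_2^2-r\cE(f):\ f\in L^1\cap L^2,\ \|f\|_1\le1\big\},\\
b(r)&=\sup\Big\{\int f^2\log f^2\,dx-r\cE(f):\ f\in L^1\cap L^\infty,\ \|f\|_2=1\Big\},
\end{align*}
with $f$ real. Thus $A$ satisfies Wang's super-Poincar\'e inequality \cite{w} with rate $\beta$ exactly when $\beta_p\le\beta$.

Gentil and Maheux \cite{gm} and Schilling and Wang \cite{sw} showed how a rate passes from $A$ to $g(A)$ for a Bernstein function $g$. This leaves the problem of finding the profiles from the symbol. The usual tool is Nash's Fourier argument \cite{n}, used for $g(\Delta)$ in \cite[Section 7]{gm}. It gives
\begin{equation}\label{nash}
\beta_p(r)\le V(1/r),\qquad V(\lambda)=|\{\psi\le\lambda\}|.
\end{equation}
But $V$ is not the right quantity in general. There are L\'evy processes on the circle with a logarithmic Sobolev inequality for which $V(\lambda)=+\infty$ for all large $\lambda$, see Section \ref{lac}. We show that one should count only the additively structured part of the sublevel set. Put
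$$
M(\lambda)=\sup\Big\{\frac{|P|^2}{|P+P|}:\ P\subset\{\psi\le\lambda\}\ \text{compact},\ |P|>0\Big\}\le V(\lambda),\qquad\lambda\ge0,
$$
with $\sup\emptyset=0$. The associated Legendre transform and log-concave envelope are
$$
M^*(r)=\sup_{\lambda\ge0}\big(\log M(\lambda)-r\lambda\big),\qquad
\log\overline M(\lambda)=\inf_{r>0}\big(M^*(r)+r\lambda\big).
$$

The extremal objects are defined as follows. A {\it chart} of $G$ consists of an abelian Lie group $S$ (possibly disconnected or discrete), a Euclidean norm on its Lie algebra $\fs$, and a proper continuous homomorphism $\theta:G\to S$ such that $Q=S/\theta(G)$ is a torus or a point. Let $d=\dim S$.
\begin{enumerate}
\item Let $\kappa$ be the density on $S$ of $\exp Z$, where $Z$ is a standard Gaussian vector in $\fs$. A {\it Gaussian} on $G$ is a probability density proportional to $x\mapsto\kappa(z+\theta x)$, for some chart and some $z\in S$. Examples are the usual Gaussians on $\R^n$, discrete Gaussians on $\Z^n$, and uniform densities on compact open subgroups.
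\item For a character $\chi$ of $S$, define $d\chi\in\fs^*$ by $\chi(\exp v)=e^{i\,d\chi(v)}$. The set $P=\{\chi\circ\theta:|d\chi|\le1\}$ is an {\it ellipsoid progression} of rank $d$ in $\Gamma$ (compare \cite{ma}). For compact $G$, it is a finite subgroup plus a homomorphic image of the points of $\Z^d$ in a centered ellipsoid.
\end{enumerate}
Such a set $P$ is a compact neighborhood of $0$. A $1$-separated subset of a ball of radius $2$ in $\fs^*$ has at most $5^d$ points, so $|P+P|\le5^d|P|$. Hence $M_0\le M$, where $M_0(\lambda)$ is the supremum of $5^{-d}|P|$ over the ellipsoid progressions contained in $\{\psi\le\lambda\}$.

Here are the two main results. Throughout, $C=2\cdot10^{10}$; we have not tried to optimize it.

\begin{ethm}\label{main1}
For every group $G$ and every symbol $\psi$ as above, and every $r>0$,
\begin{equation}\label{mainb}
M^*(4r)\le b(r)\le M^*(r/C)
\end{equation}
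and
\begin{equation}\label{mainbeta}
\tfrac12\,M\big(1/(8r)\big)\le\beta_p(r)\le\overline M(C/r).
\end{equation}
Moreover, every non-zero $f\in L^1\cap L^2$ with $\cE(f)<+\infty$ satisfies the Nash-type inequality
\begin{equation}\label{mainnash}
\|f\|_2^2\le\overline M\big(C\,\cE(f)/\|f\|_2^2\big)\,\|f\|_1^2.
\end{equation}
All these statements also hold with $M_0$ in place of $M$.
\end{ethm}

No regularity of $\psi$ is assumed, and $\mu_t$ need not have a density. The entropy is matched with coefficient one and with no additive error, so the theorem contains tight inequalities as well as defective ones. We list some consequences.
\begin{enumerate}
\item {\em A criterion for super-Poincar\'e inequalities.} Let $\lambda\mapsto\log\beta(1/\lambda)$ be concave and non-decreasing. If $M(\lambda)\le\beta(1/\lambda)$ for all $\lambda>0$, then $A$ has rate $\beta(r/C)$. Conversely, if $A$ has rate $\beta$, then $M(\lambda)\le2\beta(1/(8\lambda))$. This covers the rates $r^{-\nu}$, $(e^{1/r}-1)^\nu$, $\log(1+1/r)$ and $\exp(r^{-\gamma})$, for $\nu>0$ and $0<\gamma\le1$.
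\item {\em Compact and finite groups.} Let $c_{LS}(A)$ be the least $c$ such that $\int f^2\log f^2\le c\,\cE(f)$ whenever $\|f\|_2=1$. Since $b(r)\le0$ exactly when $r\ge c_{LS}(A)$,
\begin{equation}\label{cls}
\frac\tau4\le c_{LS}(A)\le C\tau,\qquad
\tau=\sup_{P\subset\Gamma,\ 2\le|P|<\infty}\frac{\log\big(|P|^2/|P+P|\big)}{\max_P\psi}.
\end{equation}
\item {\em Discrete groups.} With counting measure on $G$ we have $M\le1$. For $K>1$, the affine function $s\mapsto(1-s/(K\lambda))\log M(K\lambda)$ then lies above $\log M$. So no envelope is needed:
$$
\tfrac12M\big(1/(8r)\big)\le\beta_p(r)\le M(KC/r)^{1-1/K}.
$$
\item {\em Subordination.} The operator $e^{-tg(A)}$ is bounded from $L^2$ to $L^4$ for some $t$ if and only if $\log M\le K(1+g)$ for some $K$, see Section \ref{sub}.
\end{enumerate}
We do not know whether $\overline M$ can always be replaced by a fixed power of $M$ in (\ref{mainbeta}). Thus $b$ is determined in general, whereas $\beta_p$ is determined in general only up to its log-concave envelope.

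The second result does not involve the generator. For real $f$ with $\|f\|_2=1$ and $h\in G$, put
$$
\delta_f(h)=\tfrac12\int_G\big(f(x+h)-f(x)\big)^2dx.
$$

\begin{ethm}\label{main2}
Let $f\ge0$ be continuous and compactly supported, with $\|f\|_2=1$, and let $\varepsilon>0$. There is a random Gaussian $\gamma$ on $G$ such that
$$
\E\int\gamma\log\gamma\,dx\ge\int f^2\log f^2\,dx-\varepsilon,
\qquad
\E\,\delta_{\sqrt\gamma}(h)\le C\,\delta_f(h)\quad\text{for all }h\in G.
$$
Consequently, if $b_{\rm Gauss}$ is the supremum defining $b$ restricted to square roots of Gaussians, then $b_{\rm Gauss}(r)\le b(r)\le b_{\rm Gauss}(r/C)$ for every symbol $\psi$.
\end{ethm}

Hypercontractivity of convolution semigroups has mostly been studied one family at a time. See \cite{bo,g} for the cube, \cite{we,bjj} for the circle, \cite{dsc,y} for complete graphs and cyclic groups, and \cite{plqr} for kernels comparable to that of $\log(I+\Delta)$. Hare's general criterion \cite{h} is stated through the $\Lambda(p)$ constants of the sublevel sets, which are themselves operator norms. The closest result to ours is the recent theorem of Letwin, Reis and Rothvoss \cite{lrr}, which bounds the logarithmic Sobolev constant of Brownian motion on a flat torus by lattice determinants. It grew out of the reverse Minkowski theorem \cite{rs2}, and it is an ingredient of our proof. The new difficulty is that the jumps are arbitrary: $G$ has no given geometry, and many jumps of small rate can act together. We build the tori from the test function, inserting jumps in the order of the greedy algorithm for matroids \cite{e}. Theorem \ref{main2} is an analogue, up to constants, of the extremality of Gaussians \cite{l} and of subgroups \cite{cd} in Brascamp--Lieb inequalities.

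\medskip\noindent The plan of the paper is the following.

Section \ref{proofs} contains the proofs. In Section \ref{construction} we construct a sequence of charts adapted to a given function, and in Sections \ref{proof1} and \ref{proof2} we deduce the two theorems. Section \ref{sub} treats subordinated semigroups and Section \ref{examples} gives examples. The Appendix, Section \ref{appendix}, proves the inequality on flat tori that we use.

\section{Proof of the main theorems}\label{proofs}

\subsection{Preliminaries on energy, charts and flat tori}\label{prelim}

By Plancherel's formula, for real $f$ with $\|f\|_2=1$,
\begin{equation}\label{energy}
\frac1t\int_G\delta_f\,d\mu_t=\int_\Gamma\frac{1-e^{-t\psi}}t\,|\widehat f|^2\ \uparrow\ \cE(f)\qquad(t\downarrow0).
\end{equation}
In the definition of $b$ we may restrict to non-negative $f\in C_c(G)$. Indeed, if $\varphi\in C_c(G)$ is a probability density and $s>0$, then $(|f|*\varphi-s)_+$ lies in $C_c(G)$ and has energy at most $\cE(f)$. These functions are bounded by $\|f\|_\infty$ and approximate $|f|$ in $L^1$. The functions $u^2$ and $u^2\log u^2$ are Lipschitz on bounded sets, so the norms and entropies converge.

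On a chart $S$ we use the Haar measure $m$ given by Weil's formula
\begin{equation}\label{weil}
\int_S\varphi\,dm=\int_Q\int_G\varphi(z+\theta x)\,dx\,dz,
\end{equation}
where $dz$ has mass one. The norm on $\fs$ defines a Riemannian measure $\vol$, which is counting measure if $d=0$, and a distance, which is infinite between different components. We write
$$
\cV=\log(d\vol/dm)\in\R.
$$
A {\it subtorus} is a compact connected subgroup $K$ of $S$. It carries the induced metric, and $\vol(\{0\})=1$. The group $S/K$ carries the quotient metric, so that $\vol(K')=\vol(K)\vol(K'/K)$ for subtori $K\subset K'$.

We need the following form of the theorem of \cite{lrr}, proved in Section \ref{appendix}.

\begin{ethm}[Letwin--Reis--Rothvoss]\label{torus}
Let $K$ be a flat torus with Haar probability measure $\nu$. Assume that $\vol(K/K')\le a^{\dim K/K'}$ for every subtorus $K'$. Then every $C^1$ probability density $q$ with respect to $\nu$ satisfies
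$$
\int q\log q\,d\nu\le\frac{a^2}4\int_{\{q>0\}}\frac{|\nabla q|^2}q\,d\nu.
$$
\end{ethm}

Both main theorems follow from the next statement.

\begin{eprop}\label{key}
Let $f\in C_c(G)$, $f\ge0$, $\|f\|_2=1$. Let $R\ge2$ and $\varepsilon>0$. There are finitely many charts $(S_j,\theta_j)$, and weights $w_j>0$ of sum one, such that:
\begin{enumerate}
\item $\sum_jw_j\big(\cV(S_j)-R\dim S_j\big)\ge\int f^2\log f^2\,dx-\varepsilon$;
\item for all $h\in G$, \ $\sum_jw_j\min\{1,\dist(\theta_jh,0)^2\}\le4000\,e^{2R+2}\,\delta_f(h)$;
\item for each $j$, there are vectors $e_1,\dots,e_s\in\fs_j$ of norm at most $1$, with $\exp e_i\in\theta_j(G)$, whose images form a basis of the Lie algebra of $S_j/\theta_j(G)$.
\end{enumerate}
\end{eprop}

\subsection{Proof of Proposition \ref{key}}\label{construction}

Let $X$ be a random variable with density $f^2$. Write
$$
\delta=\delta_f,\qquad\rho(h)=5\sqrt{\delta(h)},\qquad\eta=e^{-R-1}.
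$$
A {\it model} is a chart such that $\theta h=0$ whenever $\delta(h)=0$, together with two further objects. The first is a random variable $Y=\theta X+N$, with $N$ independent of $X$, which has a density $q\in C^1_c(S)$ with respect to $m$. The second is a linear map $v\mapsto\sigma_v$ from $\fs$ to square-integrable random variables such that
\begin{equation}\label{score}
\E\sigma_v^2=|v|^2,\qquad\E\,\partial_v\varphi(Y)=-\E\,\varphi(Y)\sigma_v\quad\text{for }\varphi\in C^1(S).
\end{equation}
Then $(\partial_vq/q)(Y)=\E[\sigma_v\,|\,Y]$, and therefore
\begin{equation}\label{fisher}
\int_{\{q>0\}}\frac{(\partial_vq)^2}q\,dm\le|v|^2.
\end{equation}
The entropy of the model is $H=-\int q\log q\,dm$.

\medskip\noindent{\em An initial model.}
The set $\{\delta=0\}$ is a compact subgroup under which $f$ is invariant. By the structure theory of locally compact abelian groups, there are arbitrarily small compact subgroups $G_0$ such that $G/G_0$ is a Lie group. Take $S=G/(G_0+\{\delta=0\})$ and $N=\exp N_0$, where $N_0$ has density $\phi^2$ with $\phi\in C_c^\infty(\fs)$. Put $\sigma_v=2(\partial_v\phi/\phi)(N_0)$, and define the norm by (\ref{score}). As $G_0$ and the support of $\phi$ shrink, $q\circ\theta$ tends uniformly to $f^2$, with supports in a fixed compact set. So we can fix a model $S_*$ whose entropy satisfies
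\begin{equation}\label{initial}
-H_*\ge\int f^2\log f^2\,dx-\varepsilon/2.
\end{equation}

We now define two operations on models.

\medskip\noindent{\em Removing a subtorus $K$.}
Replace $S$ by $S'=S/K$, project $\theta$ and $Y$, and restrict $\sigma$ to the orthogonal complement of the Lie algebra of $K$. This gives a model with $\cV'=\cV-\log\vol(K)$. Let $k=\dim K$. By (\ref{fisher}), the conditional laws of $Y$ on the cosets of $K$ have mean Fisher information at most $k$. If $K$ satisfies the assumption of Theorem \ref{torus}, the chain rule for entropy thus gives
\begin{equation}\label{remove}
H'-H\le a^2k/4.
\end{equation}

\noindent{\em Inserting a jump $h$ with $\delta(h)>0$.}
Put
$$
S'=(S\times\R)/\Z(\theta h,-1),\qquad\fs'=\fs\oplus\R e,\qquad e=(0,1).
$$
Then $S$ is a closed subgroup of $S'$, with $S'/S=\R/\Z$ and $\exp e=\theta h$. Also $Q'=Q\times\R/\Z$, and $m'=m\otimes du$ on the fundamental domain $S\times[0,1)$.

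\begin{elem}\label{insert}
The group $S'$ carries a model whose norm extends that of $\fs$, such that
$$
|e|\le\rho(h),\qquad H'-H\le\rho(h)^2,\qquad\cV'=\cV+\log\omega,
$$
where $\omega\in(0,|e|\,]$ is the distance from $e$ to $\fs$.
\end{elem}

\pf
Let $\alpha(u)=\cos^2(\pi u/2)$ on $[-1,1]$ and $\alpha=0$ elsewhere. This is a $C^1$ probability density with $\int\alpha'^2/\alpha=\pi^2$, and $\alpha(u)+\alpha(u-1)=1$ on $[0,1]$. Let $U$ have density $\alpha$ and let $\zeta$ be a standard Gaussian variable, independent of each other and of all previous variables. Set $Y'=Y+\exp(Ue)$. Its density is
$$
q'(y+\exp(ue))=\sum_{n\in\Z}\alpha(u+n)\,q(y-n\theta h),\qquad y\in S,
$$
and lies in $C^1_c(S')$. Keep $\sigma_v$ for $v\in\fs$, and put
$$
\sigma_e=\frac{\alpha'}{\alpha}(U)\Big(1-\frac{f(X+{\rm sgn}(U)h)}{f(X)}\Big)+\sqrt{\delta(h)}\,\zeta.
$$

For $v\in\fs$, the integration by parts formula in (\ref{score}) follows by conditioning on $U$. For $v=e$, it holds with $(\alpha'/\alpha)(U)$ in place of $\sigma_e$. So we must check that the other two terms are orthogonal to $\varphi(Y')$, which is clear for $\zeta$. Condition on $N$ and put $\Phi(x,u)=\varphi(\theta x+N+\exp(ue))$. The remaining term contributes, up to sign,
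$$
\int_0^1\!\!\int_G\alpha'(u)\Phi(x,u)f(x)f(x+h)\,dx\,du+\int_{-1}^0\!\int_G\alpha'(u)\Phi(x,u)f(x)f(x-h)\,dx\,du.
$$
Replace $(x,u)$ by $(x+h,u-1)$ in the second integral. Since $\Phi(x+h,u-1)=\Phi(x,u)$ and $\alpha'(u-1)=-\alpha'(u)$ on $[0,1]$, the sum vanishes.

Define the norm on $\fs'$ by (\ref{score}). It is non-degenerate because of $\zeta$, and $|e|^2\le(2\pi^2+1)\delta(h)\le\rho(h)^2$. The formula for $\cV'$ is immediate.

For $s,t\ge0$, $w\in(0,1)$ and $c=ws+(1-w)t>0$, the bound $\log x\le x-1$ and the Cauchy--Schwarz inequality give
$$
ws\log\frac sc+(1-w)t\log\frac tc\le\frac{w(1-w)(s-t)^2}c\le(\sqrt s-\sqrt t)^2.
$$
Take $s=q(y)$, $t=q(y+\theta h)$ and $w=\alpha(u)$, and integrate over $S\times[0,1)$. We obtain
$$
H'-H\le\int\big(\sqrt{q(y)}-\sqrt{q(y+\theta h)}\big)^2dm(y)\le2\delta(h).
$$
The last inequality holds because the Markov kernel $x\mapsto\theta x+N$ contracts the Hellinger distance.\fin

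We say that a model is {\it $a$-reduced} if $\vol(K)\ge a^{\dim K}$ for every subtorus $K$. Subtori correspond to primitive sublattices of $\ker\exp$, so only finitely many have volume below a given bound. In particular, every model is $a$-reduced for all small $a$. Our potential function is
$$
\Psi_a=\cV-d\log a+d.
$$

\begin{elem}\label{bottom}
If a model is $a$-reduced and $a\le1$, then $\Psi_a+H\ge0$.
\end{elem}

\pf
The entropy of $Y$ with respect to $\vol$ is $H+\cV$. We show by induction on $d$ that it is at least $d(\log a-1)$.

Suppose first that there is no non-trivial subtorus. Then the components of $S$ are copies of $\R^d$. By Gross' inequality \cite{g}, a density on $\R^d$ with Fisher information $I$ has entropy at least $\frac d2\log(2\pi)+d-I/2$. Conditioning on the component and using (\ref{fisher}), we get $H+\cV\ge0$.

Otherwise, choose a subtorus $K$, of dimension $k\ge1$, which minimizes $a'=\vol(K)^{1/k}$. Then $a'\ge a$ and $S/K$ is $a$-reduced. Also, $K$ satisfies the assumption of Theorem \ref{torus} with constant $a'$. Let $n=\lceil a'/a\rceil$, and let $\widetilde K$ be the quotient of $K$ by its $n$-torsion subgroup. This is a copy of $K$ scaled by $1/n$. So it satisfies the assumption with constant $a$, and its volume is at least $(a/2)^k$. Projection from $K$ to $\widetilde K$ increases neither Fisher information nor entropy with respect to $\vol$. By Theorem \ref{torus}, the conditional entropy of $Y$ on the cosets of $K$, with respect to $\vol$, is therefore at least
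$$
k\log(a/2)-a^2k/4\ge k(\log a-1).
$$
We conclude by the chain rule and the induction hypothesis for $S/K$.\fin

To {\it reduce} a model at scale $a$, remove a subtorus of least dimension among those with $\vol(K)<a^{\dim K}$, and repeat until there is none. By minimality, each removed torus satisfies the assumption of Theorem \ref{torus}, so (\ref{remove}) applies. The total effect is a quotient by a single subtorus $K$, and $\vol(K)<a^{\dim K}$ unless $K=\{0\}$.

A {\it stage at scale $a$} starts from an $(a/2)$-reduced model. We first reduce it at scale $a$. Then, as long as there is an $h\in G$ with
\begin{equation}\label{rule}
\rho(h)\le\eta a\qquad\text{and}\qquad\dist(\theta h,0)>3\rho(h),
\end{equation}
we insert one such $h$ and reduce again at scale $a$. Note that (\ref{rule}) forces $\delta(h)>0$. The {\it count} of the stage is the number of insertions plus the total dimension removed.

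\begin{elem}\label{stage}
Let $a\le1/4$. The stage terminates. If $n$ is its count and primes refer to the final model, then
$$
\Psi_{a/2}-\Psi'_a\ge d'\log2+\frac n3,\qquad H'-H\le a^2n,\qquad n\le4(\Psi_{a/2}+H).
$$
\end{elem}

\pf
By (\ref{remove}) and Lemma \ref{insert}, each unit of the count increases $H$ by at most $a^2$. We now follow the potential.

Suppose that the first reduction removes a subtorus of dimension $k$. Its volume is at least $(a/2)^k$. So the new value of $\Psi_a$ is at most $\Psi_{a/2}-(d-k)\log2-k$.

Next, consider the insertion of $h$ into an $a$-reduced model $S$, followed by a reduction which removes in total a subtorus $K$ of dimension $k$. The count increases by $k+1$, and $\Psi_a$ changes by
$$
\Delta=\log\frac\omega a+1-\log\frac{\vol(K)}{a^k}-k.
$$
If $k=0$, the dimension increases by one, and $\Delta\le\log\eta+1=-R\le-\log2-1/3$.

If $k\ge1$, the dimension does not increase. Since $S$ is $a$-reduced, $K$ is not contained in $S$. The identity component $K_1$ of $K\cap S$ thus has dimension $k-1$ and volume at least $a^{k-1}$. A loop once around the circle $K/K_1$ lifts to a vector whose $e$-coordinate is a non-zero integer, so its length is at least $\omega$. Hence $\vol(K)\ge a^{k-1}\omega$ and $\Delta\le1-k$. For $k\ge2$ this gives $\Delta\le-(k+1)/3$.

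For $k=1$, the circle $K$ has length $|pe+v|$, where $p\ge1$ is an integer, $v\in\fs$ and $\exp v=-p\,\theta h$. If $p\ge2$, this length is at least $2\omega$. If $p=1$, then (\ref{rule}) gives
$$
|e+v|\ge3\rho(h)-\rho(h)\ge2\omega.
$$
In both cases $\Delta\le-\log2\le-(k+1)/3$.

Summing these estimates proves the first two inequalities of the lemma after any finite number of steps. Lemma \ref{bottom}, applied to the current model, then yields
$$
0\le\Psi_{a/2}+H-(1/3-a^2)\,n.
$$
Since $1/3-a^2\ge1/4$, this proves the third inequality and termination.\fin

\noindent{\em The sequence of models.}
Put $a_j=2^{-j-2}$. Take $J$ so large that $S_*$ is $a_{J+1}$-reduced. Starting from $S_*$, run the stages at scales $a_J,a_{J-1},\dots,a_0$. Let $S_j$ be the model at the end of the stage at scale $a_j$. Let $d_j$ be its dimension, $\Psi_j$ its potential $\Psi_{a_j}$, and $n_j$ the count of that stage.

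Lemma \ref{stage} gives $n_J=O(J)$, so we can fix $J$ with $a_J^2n_J\le\varepsilon/2$. By (\ref{initial}), Lemma \ref{stage}, and Lemma \ref{bottom} for $S_0$,
\begin{equation}\label{cost}
\int f^2\log f^2\,dx-\varepsilon\le\Psi_0+\frac1{16}\sum_{j<J}4^{-j}n_j.
\end{equation}
Define weights $w_0,\dots,w_J$ by $\sum_{j\ge i}w_j=4^{-i}$ for $0\le i\le J$, and put
$$
W_j=\Psi_j-\log2\sum_{i<j}d_i.
$$
By Lemma \ref{stage}, $W_{j+1}-W_j\ge n_j/3$. Hence, by (\ref{cost}),
\begin{equation}\label{gain}
\sum_jw_jW_j=\Psi_0+\sum_{j<J}4^{-j-1}(W_{j+1}-W_j)\ge\int f^2\log f^2\,dx-\varepsilon.
\end{equation}

\noindent{\em The final norms.}
We rescale each direction according to the stage at which it is removed. This ensures that a jump contributes only once to (ii), and not once per scale.

Let $\pi_j:\fs_j\to\fs_{j-1}$ be the differential of the natural map $S_j\to S_{j-1}$. It is a composition of isometric inclusions and orthogonal projections, hence a contraction. Define quadratic forms by
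$$
B_0(v)=\frac{|v|^2}{(\eta a_0)^2},\qquad B_j(v)=\frac{|v|^2-|\pi_jv|^2}{(\eta a_j)^2}+B_{j-1}(\pi_jv).
$$
Then $B_j(v)=\langle D_jv,v\rangle/(\eta a_j)^2$, where
$$
D_0=I,\qquad D_j=I-\pi_j^*E_j\pi_j,\qquad E_j=I-D_{j-1}/4.
$$
By induction $0<D_j\le I$. The charts of the proposition are the groups $S_j$ with the norms $\sqrt{B_j}$.

\medskip\noindent{\em Proof of (i).}
Since $\pi_j\pi_j^*\le I$,
$$
\det D_j=\det\big(I-E_j^{1/2}\pi_j\pi_j^*E_j^{1/2}\big)\ge\det(D_{j-1}/4).
$$
Thus $\frac12\log\det D_j\ge-\log2\sum_{i<j}d_i$. For the new norm we get
$$
\cV(S_j)=\Psi_j-d_j+d_j\log(1/\eta)+\tfrac12\log\det D_j\ge W_j+Rd_j.
$$
Now use (\ref{gain}).

\medskip\noindent{\em Proof of (ii).}
Let $i\le J$ be the largest index with $\rho(h)\le\eta a_i$, and let $i=-1$ if there is none. If $i<J$, then $\rho(h)>\eta a_{i+1}$. So the terms with $j>i$ contribute at most $4^{-i-1}\le\rho(h)^2/(\eta a_0)^2$.

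Suppose that $i\ge0$. Since the stage at scale $a_i$ has terminated, there is $v_i\in\fs_i$ with $\exp v_i=\theta_ih$ and $|v_i|\le3\rho(h)$. Put $v_{j-1}=\pi_jv_j$ for $1\le j\le i$, and $v_{-1}=0$. Then $\exp v_j=\theta_jh$ for $0\le j\le i$, and
$$
\sum_{j\le i}w_jB_j(v_j)=\frac1{(\eta a_0)^2}\sum_{0\le l\le j\le i}w_j4^l\big(|v_l|^2-|v_{l-1}|^2\big)\le\frac{|v_i|^2}{(\eta a_0)^2}.
$$
The sum in (ii) is therefore at most $10\rho(h)^2/(\eta a_0)^2=4000\,e^{2R+2}\delta(h)$.

\medskip\noindent{\em Proof of (iii).}
The torus $Q$ is initially a point. An insertion multiplies it by the circle generated by $e$, and a removal replaces it by a quotient. So its Lie algebra is spanned by the images of the inserted vectors. In $\fs_j$ these have old norm at most $\eta a_j$, hence new norm at most $1$, and their exponentials lie in $\theta_j(G)$. We extract a basis. Proposition \ref{key} is proved.\fin

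\subsection{Proof of Theorem \ref{main1}}\label{proof1}

Since $M_0\le M$, it suffices to prove the lower bounds for $M$ and the upper bounds for $M_0$.

\medskip\noindent{\em Lower bounds.}
Let $P\subset\{\psi\le\lambda\}$ be compact with $|P|>0$. Let $u=|\phi|^2$, where $\widehat\phi=1_P$. Then $u\in L^1\cap L^\infty$ and $\|u\|_1=|P|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{test}
\|u\|_2^2=\|1_P*1_P\|_2^2\ge|P|^4/|P+P|.
\end{equation}
The function $\widehat u$ is supported in $P-P$, where $\psi\le4\lambda$. Thus $\cE(u)\le4\lambda\|u\|_2^2$. Taking $\lambda=1/(8r)$ gives the lower bound in (\ref{mainbeta}). By Jensen's inequality,
\begin{equation}\label{jensen}
-\log\|f\|_1^2\le\int f^2\log f^2\,dx\qquad\text{if }\|f\|_2=1.
\end{equation}
Applied to $u/\|u\|_2$, this gives $b(r)\ge\log M(\lambda)-4r\lambda$, which is the lower bound in (\ref{mainb}).

\medskip\noindent{\em From charts to progressions.}
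Let $f\in C_c(G)$ be non-negative, with $\|f\|_2=1$ and $\cE(f)<+\infty$. Apply Proposition \ref{key} with $R=6$. For $t>0$ and $y\in\fs_j^*$, put
$$
\lambda_{j,t}=\frac1t\int\min\{1,\dist(\theta_jh,0)^2\}\,d\mu_t(h),\qquad
F_{j,t}(y)=\frac1t\int_{\{\dist(\theta_jh,0)<1\}}y(v_j(h))^2\,d\mu_t(h),
$$
where $v_j(h)$ is a Borel choice of a shortest vector with exponential $\theta_jh$. Then $\tr F_{j,t}\le\lambda_{j,t}$. By (ii) and (\ref{energy}), $3\sum_jw_j\lambda_{j,t}\le C\cE(f)$. Along some sequence $t\to0$, these finitely many numbers and quadratic forms converge to limits $\lambda_j$ and $F_j$, with
\begin{equation}\label{lambdas}
\tr F_j\le\lambda_j,\qquad3\sum_jw_j\lambda_j\le C\cE(f).
\end{equation}
We have $1-e^{-t\psi(\xi)}=\int(1-{\rm Re}\,\xi(h))\,d\mu_t(h)$ and $1-\cos x\le\min(2,x^2/2)$. So every character $\chi$ of $S_j$ satisfies
\begin{equation}\label{symbol}
\psi(\chi\circ\theta_j)\le\tfrac12F_j(d\chi)+2\lambda_j.
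\end{equation}

Fix $j$ and drop it from the notation. With $e_1,\dots,e_s$ as in (iii), and with $F/\lambda=0$ if $\lambda=0$, define
$$
\Omega=\Big\{y\in\fs^*:\ |y|^2+d\,\frac{F(y)}\lambda+\sum_{i\le s}y(e_i)^2\le d\Big\},
$$
$$
\widetilde P=\{\chi\in\widehat S:d\chi\in\Omega\},\qquad P=\{\chi\circ\theta:\chi\in\widetilde P\}.
$$
Then $P$ is an ellipsoid progression of rank $d$, and $\psi\le3\lambda$ on $P$ by (\ref{symbol}). We claim that
\begin{equation}\label{size}
|P|\ge55^{-d}e^{\cV}.
\end{equation}

The quadratic form defining $\Omega$ has trace at most $3d$, hence determinant at most $3^d$. A ball of radius $\sqrt d$ contains a cube of side $2$. So $\Omega/2$ has Lebesgue measure at least $3^{-d/2}$.

Let $\widehat m$ be the Plancherel measure on $\widehat S$ dual to $m$. It is $e^{\cV}$ times the measure dual to $\vol$. The map $\chi\mapsto d\chi$ has compact kernel, and its image is a closed cocompact subgroup of $\fs^*$. By Weil's formula, the mean of $\widehat m\{\chi:d\chi\in y+\Omega/2\}$ over $y$ in the compact quotient equals $e^{\cV}(2\pi)^{-d}\,{\rm Leb}(\Omega/2)$. One of these sets has at least this measure, and its differences lie in $\widetilde P$. Hence
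$$
\widehat m(\widetilde P)\ge(2\pi\sqrt3)^{-d}e^{\cV}\ge11^{-d}e^{\cV}.
$$

The dual form of (\ref{weil}) reads
$$
\widehat m(\widetilde P)=\int_\Gamma\#\{\chi\in\widetilde P:\chi\circ\theta=\xi\}\,d\xi.
$$
If $\chi,\chi'\in\widetilde P$ have the same image, then $\chi-\chi'$ is a character of the torus $Q$. It is determined by the integers $p_i=(d\chi-d\chi')(e_i)/(2\pi)$, which satisfy $\sum_{i\le s}p_i^2\le d$. There are at most $e^d(\sum_{p\in\Z}e^{-p^2})^s\le5^d$ such integer vectors. This proves (\ref{size}). The argument includes the case $d=0$, in which $P$ is a compact open subgroup of measure $e^{\cV}$.

\medskip\noindent{\em Upper bounds.}
Since $5\cdot55<e^6$, (\ref{size}) gives $\log M_0(3\lambda_j)\ge\cV(S_j)-6\dim S_j$. By (i) and (\ref{lambdas}),
$$
\int f^2\log f^2\,dx-\varepsilon\le\sum_jw_j\log M_0(3\lambda_j)\le M_0^*(r/C)+r\cE(f).
$$
Letting $\varepsilon\to0$ proves (\ref{mainb}).

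Combine (\ref{mainb}) with (\ref{jensen}), extend the result to $f\in L^1\cap L^2$ by using $\min(|f|,n)$, and take the infimum over $r$. This gives (\ref{mainnash}). Finally, $\|f\|_2^2-r\cE(f)$ is positive only if $\cE(f)<\|f\|_2^2/r$. In that case (\ref{mainnash}) bounds it by $\overline{M_0}(C/r)\|f\|_1^2$, which proves (\ref{mainbeta}).\fin

\subsection{Proof of Theorem \ref{main2}}\label{proof2}

Apply Proposition \ref{key} with $R=2$, and consider one of the charts. Let $\kappa$ be the density of $z=\exp Z$ with respect to $m$, and let $\overline\kappa$ be the density of its image in $Q$. Define the random Gaussian
$$
\gamma(x)=\kappa(z+\theta x)/\overline\kappa(z).
$$
The entropy of $\exp Z$ with respect to $\vol$ is at most that of $Z$. So (\ref{weil}) gives
$$
\E\int\gamma\log\gamma\,dx=\int_S\kappa\log\kappa\,dm-\int_Q\overline\kappa\log\overline\kappa\,dz
\ge\cV-\frac d2\log(2\pi e)-\int_Q\overline\kappa\log\overline\kappa\,dz.
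$$
The vectors $e_i$ of (iii) define a finite covering $\R^s/\Z^s\to Q$. The pull-back of $\overline\kappa$ has Fisher information at most $\sum_i|e_i|^2\le d$. Every sublattice of $\Z^s$ has determinant at least $1$, so by duality $\R^s/\Z^s$ satisfies the assumption of Theorem \ref{torus} with $a=1$. Hence $\int_Q\overline\kappa\log\overline\kappa\le d/4$, and
$$
\E\int\gamma\log\gamma\,dx\ge\cV-2d.
$$
By (\ref{weil}) again,
$$
\E\,\delta_{\sqrt\gamma}(h)=1-\int_S\sqrt{\kappa(y)\kappa(y+\theta h)}\,dm(y)\le\min\{1,\dist(\theta h,0)^2\}.
$$
Indeed, if $\exp v=\theta h$, the integral is at least the corresponding one for $Z$ and $Z+v$, which equals $e^{-|v|^2/8}$.

Now choose the chart $S_j$ with probability $w_j$. Then (i) and (ii) give the first assertion. Since $\sqrt\kappa$ is bounded and integrable, $\sqrt\gamma\in L^1\cap L^\infty$ almost surely. By (\ref{energy}) and monotone convergence, $\E\,\cE(\sqrt\gamma)\le C\cE(f)$. The second assertion follows.\fin

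\section{Application to hypercontractivity of subordinated semigroups}\label{sub}

Let $g$ be a non-zero Bernstein function with $g(0)=0$. Then $T_t^g=e^{-tg(A)}$ is the convolution semigroup with symbol $g\circ\psi$, see \cite{bf}. The single function $M$ attached to $A$ governs all these semigroups. Put
$$
M_g^*(r)=\sup_{\lambda\ge0}\big(\log M(\lambda)-r\,g(\lambda)\big).
$$

\begin{ecor}\label{corsub}
For every $t>0$:
\begin{enumerate}
\item $M_g^*(4t)\le4\log\|T_t^g\|_{2\to4}\le M_g^*(t/C)$;
\item $\displaystyle M_g^*(t)\le\log\|T_t^g\|_{1\to\infty}\le\frac1t\int_0^tM_g^*(s/C)\,ds$.
\end{enumerate}
If $G$ is compact, then $\tau_g/4\le c_{LS}(g(A))\le C\tau_g$, where $\tau_g=\sup_{\lambda>0}\log M(\lambda)/g(\lambda)$.
\end{ecor}

\pf
For compact $P$ we have $\max_Pg\circ\psi=g(\max_P\psi)$. So $M_g^*$ is the function $M^*$ of the symbol $g\circ\psi$, and we may assume that $g(\lambda)=\lambda$. The last assertion is then (\ref{cls}).

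By Gross' theorem for symmetric Markov semigroups \cite{g}, \cite[Chapter 2]{d}, we have $\|T_t\|_{2\to p}\le\exp\big((\frac12-\frac1p)b(r)\big)$ whenever $2\le p\le1+e^{4t/r}$. Taking $r=t$ and $p=4$ gives the upper bound in (i). For the lower bound, take $\widehat f=e^{t\psi}1_P$ and use (\ref{test}).

The Davies--Simon theorem \cite[Corollary 2.2.8]{d} states, in our notation, that $\log\|T_t\|_{1\to\infty}\le t^{-1}\int_0^tb(s)\,ds$. This gives the upper bound in (ii). Finally, $\|T_t\|_{1\to\infty}=\int_\Gamma e^{-t\psi}\ge e^{-t\lambda}M(\lambda)$.\fin

Part (i) with $g(\lambda)=\lambda$ also applies to a non-symmetric convolution semigroup, with $M$ computed from ${\rm Re}\,\psi$. This is because the multiplier $e^{-it\,{\rm Im}\,\psi}$ is unitary on $L^2$.

\section{Examples of settings}\label{examples}

\subsection{The Euclidean space}

Suppose that the sublevel sets of $\psi$ on $\R^n$ are convex, as they are for $g(\Delta)$. For convex $P$ we have $|P+P|=2^n|P|$, so $2^{-n}V\le M\le V$. Hence
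$$
2^{-n-1}V\big(1/(8r)\big)\le\beta_p(r)\le V(1/r).
$$
This explains why Nash's argument gives the right rates in \cite[Section 7]{gm}.

\subsection{A lacunary L\'evy process on the circle}\label{lac}

On $G=\R/\Z$, let $\psi(\xi)=\sum_{k\ge1}\big(1-\cos(2\pi2^{-k}\xi)\big)$, so that $\cE(f)=\sum_k\delta_f(2^{-k})$. We have $\psi(2^j)=\psi(1)$ for all $j\ge0$. So $V(\lambda)=+\infty$ for $\lambda\ge\psi(1)$, and no $\mu_t$ has a density.

Changing the $k$-th binary digit of $x$ moves it by $\pm2^{-k}$. Gross' inequality on the cube therefore gives $c_{LS}(A)\le2$, and so $M(\lambda)\le e^{8\lambda}$. On the other hand, $P=\{1,\dots,2^n\}$ gives $M(2n+7)\ge2^{n-1}$. Thus $\log M(\lambda)$ is of order $\lambda$ at infinity. By Corollary \ref{corsub}, the semigroup generated by $-g(A)$ is hypercontractive exactly when $\lim_{\lambda\to\infty}g(\lambda)/\lambda>0$.

\subsection{Binary linear codes}

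Let $\Gamma\subset\mathbb F_2^n$ be a linear code and $\psi$ the Hamming weight. Then $A$ generates a simple random walk on the coset graph $G=\mathbb F_2^n/\Gamma^\perp$. Let $d_k$ be the least size of the support of a subcode of dimension $k$. Up to universal constants,
$$
c_{LS}(A)\asymp\max_{k\ge1}\,k/d_k.
$$
Indeed, since $2h=0$, each insertion in Section \ref{construction} creates a circle of length at most $2\eta a<a$, which is removed at once. All the charts are therefore finite, and the progressions of Section \ref{proof1} are subcodes. It remains to note that the largest weight in a subcode lies between half the size of its support and that size.

\subsection{A logarithmic profile}

At the end of \cite{gm} it is asked whether a Dirichlet form can have a super-Poincar\'e rate behaving like $\log(1/r)$ at $0$. A hierarchical Laplacian, of the kind studied in \cite{bgpw}, gives an example. Only the elementary bounds are needed here.

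Let $G=(\Z/2\Z)^{\mathbb N}$, and let $\Gamma_k\subset\Gamma$ be generated by the first $k$ coordinates. Put $\lambda_0=0$, $\lambda_k=\exp(2^k)$ for $k\ge1$, and
$$
\psi=\sum_{k\ge1}(\lambda_k-\lambda_{k-1})(1-1_{\Gamma_{k-1}}).
$$
Each term is the symbol of a compound Poisson process, so $\cE$ is a Dirichlet form. The sublevel sets are subgroups. Hence $M(\lambda)=V(\lambda)\in[\frac12\log\lambda,\log\lambda]$ for $\lambda\ge e^2$. By (\ref{nash}) and (\ref{mainbeta}),
$$
\tfrac14\log\frac1{8r}\le\beta_p(r)\le\log\frac1r,\qquad0<r\le e^{-2}/8.
$$

\section{Appendix on flat tori}\label{appendix}

We prove Theorem \ref{torus} so that the paper is self-contained. The result, and the idea of deducing it from a strongly log-concave lift, are due to \cite{lrr}.

By scaling we may take $a=1$. Write $K=\R^n/\Lambda$. We show by induction on $n$ that there is a probability measure $e^{-\Phi}dx$ on $\R^n$, with ${\rm Hess}\,\Phi\ge2I$, whose image in $K$ is $\nu$. The Bakry--\'Emery criterion \cite{be} then gives the inequality with constant $1/4$.

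For a positive semidefinite matrix $D$, put $N_D(v)=\sup_y(2\langle v,y\rangle-\langle Dy,y\rangle)$. This equals $\langle D^{-1}v,v\rangle$ on the range of $D$, and $+\infty$ elsewhere. Consider
$$
F(D)=\log\sum_{v\in\Lambda}e^{-N_D(v)/2}-\tr D.
$$
The function $N_D(v)$ is lower semicontinuous in $D$, and it is at least $|v|^2/\tr D$. So $F$ is upper semicontinuous and tends to $-\infty$ at infinity. Let $D$ be a maximizer. By Poisson summation and $\vol(K)\le1$,
$$
F(D)\ge F(I/2)\ge\tfrac n2(\log\pi-1)>0.
$$
Hence the lattice points in the range of $D$ span a subspace $W\ne\{0\}$. Replacing $N_D$ by $+\infty$ outside $W$ leaves the sum unchanged and does not increase $\tr D$. So we may assume that $D$ has range $W$.

Now $D$ is a critical point of $F$ among the positive definite operators on $W$. Let $\Lambda_W=\Lambda\cap W$, and put $\Theta(x)=\sum_{v\in\Lambda_W}e^{-N_D(x+v)/2}$ for $x\in W$. The critical point equation is
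$$
\frac1{\Theta(0)}\sum_{v\in\Lambda_W}e^{-N_D(v)/2}\,D^{-1}v\otimes D^{-1}v=2I.
$$
It says that $\Phi_W=\frac12N_D+\log\Theta$ has Hessian $2I$ at the origin.

We next use the inequality of Regev and Stephens-Davidowitz \cite{rs1},
$$
\Theta(x)^2\Theta(y)^2\le\Theta(0)^2\,\Theta(x+y)\,\Theta(x-y).
$$
To recall its proof, put $u_c(z)=\sum_{v\in c}e^{-N_D(z+v)/4}$ for $c\in\Lambda_W/2\Lambda_W$. The parallelogram law gives $\Theta(x)\Theta(y)=\sum_cu_c(x+y)u_c(x-y)$. In particular $\sum_cu_c(z)^2=\Theta(z)\Theta(0)$, and the Cauchy--Schwarz inequality concludes.

Expanding this inequality to second order in $y$ gives ${\rm Hess}\log\Theta(x)\ge{\rm Hess}\log\Theta(0)$. Thus ${\rm Hess}\,\Phi_W\ge2I$ on $W$. Moreover, $\sum_{v\in\Lambda_W}e^{-\Phi_W(x+v)}=1$, so the normalized measure $e^{-\Phi_W}dx$ has uniform image in the subtorus $K'=W/\Lambda_W$.

The torus $K/K'$ satisfies the assumption of the theorem. By induction it has a lift of the required kind on $W^\perp$. The image in $K$ of the product of the two lifts is invariant under $K'$ and uniform modulo $K'$. It is therefore $\nu$.\fin

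\end{document}
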